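\documentclass[12pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dGL}{\textsf{dGL}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\cut}[3]{#1{\downarrow}#2(#3)}

\title{Uniform Substitution for Hybrid Games Without Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Platzer's theorem that uniform substitution
is sound for \emph{differential game logic} (\dGL). An expression is compared
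with its substitution instance on the set of all states at which the adjoint
interpretation gives its symbols a prescribed meaning. Admissibility makes
that set invariant, and one induction then treats terms, formulas, and games
together. Repetition is handled in a few lines from its definition. The proof
needs no transfinite induction, no free variables of games, and no lemma for
exchanging one interpretation for another. It is self-contained and has the
generality of the original theorem, including semantically defined free and
bound variables, infinitely many variables, and substitution in proof rules.
\end{abstract}

\section{Introduction}

A formula that holds for every meaning of its symbols should continue to hold
when those symbols are replaced by concrete expressions. Church's rule of
\emph{uniform substitution} \cite[\S35, \S40]{Church} turns this into an
inference:
\[
  \text{(US)}\quad \frac{\phi}{\sigma\phi}
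\]
The substitution $\sigma$ has to be \emph{admissible}: it may not bring a free
variable into a place where that variable is bound. In the valid formula
$p\to\langle x:=x+1\rangle p$, for instance, $p$ may be replaced by $y\le0$.
Replacing it by $x\le 0$ would give a formula that is false at $x=0$.

\emph{Differential game logic} (\dGL) \cite{dGL} has modalities for two-player
games with assignments, differential equations, and repetition. The main
theorem of Platzer \cite{US} is that US is sound for \dGL. Its proof has three
coincidence lemmas, a bound effect lemma, a corollary on adjoint
interpretations, and three substitution lemmas. Three of these eight results
rest on proofs for hybrid systems \cite{dL}. The hardest case is repetition,
where two least fixpoints are unfolded into ordinal-indexed approximations,
using \cite[Thm.\,3.5]{dGL}, and compared by transfinite induction. The later
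proof for one-pass substitution \cite{Swoop} keeps the adjoint fixed during
the induction, but retains the static lemmas and the ordinals.

This paper organizes the proof around one set of states. The \emph{adjoint}
$\sigma^*_\nu I$ interprets each symbol by what its replacement means in state
$\nu$. Given any interpretation $J$, let $G$ be the set of states $\nu$ whose
adjoint agrees with $J$ on the symbols of an expression $e$. Then
\emph{i)}~a binder around $e$ for which $\sigma$ is admissible cannot lead out
of $G$; \emph{ii)}~throughout $G$, the instance $\sigma e$ means under $I$
what $e$ means under $J$; and \emph{iii)}~choosing an adjoint for $J$ gives
soundness.

The choice of $G$ is what saves work. Since $J$ is arbitrary outside the
symbols of $e$, the same $J$ serves for all subexpressions. The corollary on
adjoints therefore disappears, and with it the coincidence lemma for games,
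the free variables of games, and their upward projections. Since $G$ is
invariant, a pre-fixpoint $Z$ for one of the two repetitions yields the
pre-fixpoint $Z\cup G^\complement$ for the other. This replaces the
transfinite induction. Of the static semantics a single frame lemma remains,
whose proof is a few lines for finitely many variables. A symmetry argument
extends it to infinitely many, where the original proof leaves a limit step
unjustified (Remark~\ref{rem:limit}).

The results proved are the soundness theorems for formulas and for rules
\cite[Thms.\,10, 11]{US}, numbered as in the arXiv version. No earlier result
about \dGL{} is assumed. The relative completeness of the axioms in \cite{US}
is a separate consequence of earlier completeness theorems and is not
revisited.

\section{Preliminaries: Differential Game Logic}

The definitions in this section are those of \cite{US}.

\subsection{Syntax}

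Let $\V$ be the set of variables. With each $x$ it contains a differential
variable $x'$.

\begin{definition}[Expressions]
\emph{Terms} $\theta,\eta$, \emph{formulas} $\phi,\psi$, and \emph{hybrid
games} $\alpha,\beta$ are generated from variables $x$, function symbols $f$,
predicate symbols $p$, and game symbols $a$ by
\begin{align*}
\theta,\eta &::= x \mid f(\theta_1,\dots,\theta_k) \mid \theta+\eta
   \mid \theta\cdot\eta \mid (\theta)'\\
\phi,\psi &::= \theta\ge\eta \mid p(\theta_1,\dots,\theta_k) \mid \lnot\phi
   \mid \phi\land\psi \mid \exists x\,\phi \mid \langle\alpha\rangle\phi\\
\alpha,\beta &::= a \mid x:=\theta \mid x'=\theta\,\&\,\psi \mid {?\psi}
   \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^* \mid \alpha^d
\end{align*}
An \emph{expression} $e$ is any of these. Its \emph{signature} $\Sigma(e)$ is
the set of its function, predicate, and game symbols.
\end{definition}

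An expression \emph{mentions} the variables written in it, where
$x'=\theta\,\&\,\psi$ mentions both $x$ and $x'$, and a differential
$(\theta)'$ also mentions $x'$ for each $x$ that $\theta$ mentions. Every
expression mentions finitely many variables.

\subsection{Semantics}

The set of \emph{states} is $\St=\R^\V$. The state $\nu_x^c$ results from
$\nu$ by setting $x$ to $c$, and $X^\complement=\St\setminus X$. An
\emph{interpretation} $I$ provides smooth functions $I(f):\R^k\to\R$,
relations $I(p)$ on $\R^k$ (read as truth-valued functions), and monotone
operators $I(a)$ on the subsets of $\St$.\footnote{Monotonicity of $I(a)$ is
presupposed by \cite[Lem.\,1]{US} and is stated explicitly in \cite{Swoop}.}

\begin{definition}[Semantics]\label{def:sem}
A term has a value $I\nu\sem\theta\in\R$. Variables are evaluated by $\nu$,
function symbols by $I$, sums and products as usual, and
\[
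 I\nu\sem{(\theta)'}=\sum_{x\in\V}\nu(x')\,
 \frac{d}{dc}\Big|_{c=\nu(x)} I\nu_x^c\sem\theta .
\]
A formula denotes a set $I\sem\phi\subseteq\St$. A game denotes an operator
$I\sem\alpha$ that sends a goal $X\subseteq\St$ to the states from which the
player Angel can force it:
\begin{align*}
I\sem{\theta\ge\eta}&=\{\nu: I\nu\sem\theta\ge I\nu\sem\eta\}
 & I\sem a(X)&=I(a)(X)\\
I\sem{p(\bar\theta)}&=\{\nu: I(p)(I\nu\sem{\bar\theta})\}
 & I\sem{x:=\theta}(X)&=\{\nu:\nu_x^{I\nu\sem\theta}\in X\}\\
I\sem{\lnot\phi}&=I\sem\phi^\complement
 & I\sem{?\psi}(X)&=I\sem\psi\cap X\\
I\sem{\phi\land\psi}&=I\sem\phi\cap I\sem\psi
 & I\sem{\alpha\cup\beta}(X)&=I\sem\alpha(X)\cup I\sem\beta(X)\\
I\sem{\exists x\,\phi}&=\{\nu:\nu_x^c\in I\sem\phi\text{ for some }c\}
 & I\sem{\alpha;\beta}(X)&=I\sem\alpha(I\sem\beta(X))\\
I\sem{\langle\alpha\rangle\phi}&=I\sem\alpha(I\sem\phi)
 & I\sem{\alpha^d}(X)&=I\sem\alpha(X^\complement)^\complement
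\end{align*}
\[
 I\sem{\alpha^*}(X)=\bigcap\{Z\subseteq\St: X\cup I\sem\alpha(Z)\subseteq Z\}.
\]
Finally, $\nu\in I\sem{x'=\theta\,\&\,\psi}(X)$ iff $u(T)\in X$ for some
\emph{solution} $u:[0,T]\to\St$ from $\nu$. This means that $u(0)=\nu$ outside
$\{x'\}$ and that, at all times $t$, the state $u(t)$ equals $\nu$ outside
$\{x,x'\}$, lies in $I\sem\psi$, and has $u(t)(x')=Iu(t)\sem\theta$. If $T>0$,
then $u(t)(x')$ must also be the time derivative of $u(t)(x)$.

A formula $\phi$ is \emph{valid in} $I$ if $I\sem\phi=\St$, and \emph{valid}
if it is valid in every $I$.
\end{definition}

To treat all expressions alike, give formulas and games a \emph{value at}
$\nu$, too. Let $I\nu\sem\phi$ be the truth value of $\nu\in I\sem\phi$, and
let $I\nu\sem\alpha=\{X:\nu\in I\sem\alpha(X)\}$.

\begin{lemma}[Smoothness and monotonicity]\label{lem:basic}
The value of a term is a smooth function of the values of the variables it
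mentions and of its nullary function symbols. Every operator $I\sem\alpha$ is
monotone.
\end{lemma}
\begin{proof}
Both claims are structural inductions. Smoothness is preserved by composition,
sums, products, and partial derivatives, and only the variables mentioned by
$\theta$ contribute to the sum for $(\theta)'$. In $\alpha^*$, a larger $X$
leaves fewer sets to intersect. The clause for $\alpha^d$ complements twice.
The other clauses visibly preserve inclusions.
\end{proof}

\section{Static Semantics}

Admissibility is phrased with the semantic free and bound variables of
\cite{US}. For $C\subseteq\V$, let
$\cut X\nu C=\{\mu\in X:\mu=\nu\text{ on }C\}$.

\begin{definition}[Free and bound variables]\label{def:static}
For a term or formula $r$ and a game $\gamma$:
\begin{align*}
\FV(r)&=\{x: I\nu\sem r\ne I\nu_x^c\sem r\text{ for some }I,\nu,c\}\\
\BV(\gamma)&=\{x:\nu\in I\sem\gamma(X)\text{ and }
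   \nu\notin I\sem\gamma(\cut X\nu{\{x\}})\text{ for some }I,\nu,X\}
\end{align*}
\end{definition}

Only one fact about these sets is needed: a game that binds no free variable
of $r$ cannot change the value of $r$. For a set $R$ of terms and formulas,
write $\mu\sim_R\nu$ if $I\mu\sem r=I\nu\sem r$ for all $r\in R$ and
\emph{all} interpretations $I$. Let $[\nu]_R$ be the class of $\nu$ under this
equivalence.

\begin{lemma}[Frame]\label{lem:frame}
Let $R$ be finite, with $\FV(r)\cap\BV(\gamma)=\emptyset$ for all $r\in R$.
Then $\nu\in I\sem\gamma(X)$ implies $\nu\in I\sem\gamma(X\cap[\nu]_R)$.
\end{lemma}
\begin{proof}
Call $C\subseteq\V$ \emph{unread} if $\mu\sim_R\nu$ whenever $\mu=\nu$ outside
$C$. Call $C$ \emph{unwritten} if $\nu\in I\sem\gamma(X)$ implies
$\nu\in I\sem\gamma(\cut X\nu C)$ for all $I,\nu,X$. It is enough to partition
$\V$ into finitely many blocks, each unread or unwritten. For then $X$ can be
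cut down along the unwritten blocks in turn. A surviving state differs from
$\nu$ only on unread blocks, and changing these one at a time shows that it
lies in $[\nu]_R$. Monotonicity gives the claim.

By Def.\,\ref{def:static}, a singleton $\{x\}$ is unread if $x\in\BV(\gamma)$
and unwritten otherwise. For finite $\V$ the proof ends here.

\medskip
For infinite $\V$, let $W$ be the finite set of variables mentioned in
$\gamma$ or $R$. The blocks are the singletons of $W$ and the remainder
$H=\V\setminus W$. Fix $y\in H$. It remains to show that $H$ inherits either
property from $\{y\}$.

A \emph{swap} is an involution $\pi$ of $\St=\R^W\times\R^H$ that is the
identity on the first factor and exchanges two (possibly equal) points of the
second, fixing all other points. Let $I^\pi$ be $I$ with the game symbols
reinterpreted as $I^\pi(a)(X)=\pi\big(I(a)(\pi X)\big)$. All terms and
formulas $r$ and games $\alpha$ that mention only variables in $W$ satisfy
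\begin{equation}\label{eq:swap}
 I^\pi(\pi\mu)\sem r=I\mu\sem r
 \qquad\text{and}\qquad
 I^\pi\sem\alpha(\pi X)=\pi\big(I\sem\alpha(X)\big),
\end{equation}
because $\pi$ respects each clause of Def.\,\ref{def:sem}. Indeed, terms read
only the $W$-part of a state. The map $\pi$ commutes with changes to variables
in $W$, so it respects quantifiers and assignments and maps solutions to
solutions. As a bijection it respects complements, unions, intersections, and
inclusions. Game symbols satisfy \eqref{eq:swap} by the definition of $I^\pi$.

Write $\nu^+$ for $\nu$ with $y$ increased by $1$.
\begin{enumerate}
\item Suppose $\{y\}$ is unread, and let $\mu\ne\nu$ agree outside $H$. Let
$\pi$ swap the $H$-parts of $\mu$ and $\nu^+$. Then
$\pi\mu=\nu^+\sim_R\nu=\pi\nu$, so $\mu\sim_R\nu$ by \eqref{eq:swap}. Thus $H$
is unread.

\item Suppose $\{y\}$ is unwritten, and let $\nu\in I\sem\gamma(X)$. Then
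$\nu\in I\sem\gamma(Y)$ for $Y=\cut X\nu{\{y\}}$. Let $\pi$ swap the $H$-parts
of $\nu$ and $\nu^+$. By \eqref{eq:swap}, $\nu^+\in I^\pi\sem\gamma(\pi Y)$,
and a second cut along $\{y\}$ gives
$\nu^+\in I^\pi\sem\gamma\big(\cut{(\pi Y)}{\nu^+}{\{y\}}\big)$. On $Y$, the
swap increases $y$ in the states that equal $\nu$ on $H$ and fixes all other
states. Hence $\cut{(\pi Y)}{\nu^+}{\{y\}}=\pi\big(\cut X\nu H\big)$, and
\eqref{eq:swap} yields $\nu\in I\sem\gamma(\cut X\nu H)$. Thus $H$ is
unwritten.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{rem:limit}
The infinite case does need an argument. The proof of the bound effect lemma
\cite[Lem.\,5]{US} passes to countable unions of unwritten sets by an
induction on $n$, which reaches only the finite unions. Monotonicity alone
does not supply the limit. For infinite $\V$, let $F(X)$ consist of the $\nu$
such that $\cut X\nu C\ne\emptyset$ for every finite $C$. This monotone
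operator permits every finite cut. Yet $\nu\in F(\St\setminus\{\nu\})$, while
cutting along $\V$ leaves $F(\emptyset)=\emptyset$. The swaps get past this
obstacle by using that Def.\,\ref{def:static} ranges over all interpretations.
\end{remark}

\section{Uniform Substitution}

A \emph{uniform substitution} $\sigma$ assigns replacements to some symbols: a
term $\sigma f$ to a function symbol, a formula $\sigma p$ to a predicate
symbol, and a game $\sigma a$ to a game symbol. Below, $s$ stands for a
function or predicate symbol, of any arity $k\ge0$. Reserved nullary function
symbols $\bullet_1,\dots,\bullet_k$ mark the argument positions in $\sigma s$.

\begin{definition}[Admissible application \cite{US}]\label{def:apply}
Let $R(e)$ be the finite set of replacements $\sigma s$ of the function and
predicate symbols $s\in\Sigma(e)$ that $\sigma$ replaces. For $U\subseteq\V$,
call $\sigma$ \emph{$U$-admissible for} $e$ if $\FV(r)\cap U=\emptyset$ for
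all $r\in R(e)$.

The instance $\sigma e$ is computed recursively. A replaced game symbol $a$
becomes $\sigma a$. For a replaced symbol $s$,
\[
 \sigma\big(s(\theta_1,\dots,\theta_k)\big)=\tau(\sigma s)
 \quad\text{where}\quad
 \tau=\{\bullet_1\mapsto\sigma\theta_1,\dots,\bullet_k\mapsto\sigma\theta_k\}.
\]
Every other expression keeps its top operator, and $\sigma$ is applied to its
immediate subexpressions. The instance is \emph{defined} if the conditions of
Fig.\,\ref{fig:adm} hold throughout this computation, including in the
applications of $\tau$. Rule US applies only when $\sigma\phi$ is defined.
\end{definition}

The computation is finite, since $\tau$ replaces only nullary symbols, whose
own inner substitutions are empty.

\begin{figure}[tb]
\[
\begin{array}{l|l}
\text{expression} & \sigma\text{ has to be}\\ \hline
(\theta)' & \V\text{-admissible for }\theta\\
\exists x\,\phi & \{x\}\text{-admissible for }\phi\\
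x'=\theta\,\&\,\psi & \{x,x'\}\text{-admissible for }\theta\text{ and }\psi\\
\hline
\langle\alpha\rangle\phi & \BV(\sigma\alpha)\text{-admissible for }\phi\\
\alpha;\beta & \BV(\sigma\alpha)\text{-admissible for }\beta\\
\alpha^* & \BV(\sigma\alpha)\text{-admissible for }\alpha
\end{array}
\]
\caption{The admissibility conditions of \cite[Fig.\,1]{US}}
\label{fig:adm}
\end{figure}

\subsection{Uniform Substitution Lemma}

For $d\in\R^k$, let $I^d$ be $I$ with each $\bullet_i$ reinterpreted as $d_i$.

\begin{definition}[Adjoints and agreement sets]
The \emph{adjoint} $\sigma^*_\nu I$ \cite{dL,US} interprets the replaced
symbols by
\[
 (\sigma^*_\nu I)(s)(d)=I^d\nu\sem{\sigma s},
 \qquad
 (\sigma^*_\nu I)(a)=I\sem{\sigma a},
\]
and all other symbols as $I$ does. Given $\sigma$, $I$, and a further
interpretation $J$, the \emph{agreement set} of an expression $e$ is
\[
 G(e)=\{\nu\in\St:\ \sigma^*_\nu I=J\text{ on }\Sigma(e)\}.
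\]
\end{definition}

Adjoints are interpretations by Lemma~\ref{lem:basic}. As an example, let
$\sigma$ replace the nullary symbol $f$ by the variable $v$, and let
$e=(x:=x+f)^*$. Then $G(e)$ is the hyperplane $v=J(f)$. On it, the game
$(x:=x+v)^*$ behaves as $e$ does under $J$, and no play leaves it.

Admissibility always gives such invariance. Write $Y=_GZ$ for
$Y\cap G=Z\cap G$.

\begin{corollary}[Invariance]\label{cor:inv}
Let $\sigma$ be $U$-admissible for $e$, and let $G=G(e)$.
\begin{enumerate}
\item[(a)] If $\nu\in G$ and $x\in U$, then $\nu_x^c\in G$ for all $c\in\R$.
\item[(b)] If $\BV(\gamma)\subseteq U$ and $Y=_GZ$, then
  $I\sem\gamma(Y)=_GI\sem\gamma(Z)$.
\end{enumerate}
\end{corollary}
\begin{proof}
On $\Sigma(e)$, the adjoint depends on $\nu$ only through the values
$I^d\nu\sem r$ with $r\in R(e)$. So
\begin{equation}\label{eq:class}
 \nu\in G\quad\text{implies}\quad[\nu]_{R(e)}\subseteq G .
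\end{equation}
In (a), $\nu_x^c\in[\nu]_{R(e)}$ by the definition of $\FV$. In (b), let
$\nu\in G\cap I\sem\gamma(Y)$. Lemma~\ref{lem:frame} gives
$\nu\in I\sem\gamma(Y\cap[\nu]_{R(e)})$. Since
$Y\cap[\nu]_{R(e)}\subseteq Y\cap G\subseteq Z$, monotonicity gives
$\nu\in I\sem\gamma(Z)$. The converse is symmetric.
\end{proof}

Part (a) serves the upper half of Fig.\,\ref{fig:adm} and part (b) the lower
half.

\begin{lemma}[Uniform substitution]\label{lem:usubst}
If $\sigma e$ is defined, then, for all interpretations $I,J$,
\[
 I\nu\sem{\sigma e}=J\nu\sem e\qquad\text{for all }\nu\in G(e).
\]
\end{lemma}
\begin{proof}
Use induction on the number of steps in the computation of $\sigma e$, for all
$\sigma,e,I,J$ at once. Let $\nu\in G(e)$. A subexpression of $e$ has no
additional symbols, so $\nu$ lies in its agreement set as well.
\begin{enumerate}
\item \emph{Variables, unreplaced symbols, and the operators
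$+,\ \cdot,\ \ge,\ \lnot,\ \land,\ :=,\ ?,\ \cup,\ {}^d$.}
The value at $\nu$ is a function of $\nu$ and the values at $\nu$ of the
immediate subexpressions. Those values agree by induction hypothesis (IH). The
function is the same on both sides, since $\nu\in G(e)$ forces $I=J$ on the
unreplaced symbols of $e$.

\item \emph{Replaced symbols.}
For a game symbol, $I\sem{\sigma a}=(\sigma^*_\nu I)(a)=J(a)$. For
$e=s(\theta_1,\dots,\theta_k)$, the IH gives common values
$d_i=I\nu\sem{\sigma\theta_i}=J\nu\sem{\theta_i}$. The substitution $\tau$ of
Def.\,\ref{def:apply} has the adjoint $\tau^*_\nu I=I^d$. So the IH for the
recursive call $\tau(\sigma s)$, with $I^d$ in the role of $J$, applies at
$\nu$:
\[
 I\nu\sem{\tau(\sigma s)}=I^d\nu\sem{\sigma s}
 =(\sigma^*_\nu I)(s)(d)=J(s)(d)=J\nu\sem e .
\]

\item \emph{The binders $(\theta)'$, $\exists x\,\phi$, and
$x'=\theta\,\&\,\psi$.}
Let $U$ be $\V$, $\{x\}$, or $\{x,x'\}$, respectively. The partial derivatives
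at $\nu$, the witnesses at $\nu$, and the solutions from $\nu$ are determined
by the values of the immediate subexpressions at states that differ from $\nu$
in at most two variables, all from $U$. By Corollary~\ref{cor:inv}(a), these
states lie in the agreement sets of those subexpressions. So the values there
agree by IH.

\item \emph{Modality $\langle\alpha\rangle\phi$ and composition
$\alpha;\beta$.}
For the modality, put $G=G(\phi)$, $Y=I\sem{\sigma\phi}$, and $Z=J\sem\phi$.
For the composition with a goal $X$, put $G=G(\beta)$,
$Y=I\sem{\sigma\beta}(X)$, and $Z=J\sem\beta(X)$. In both cases $\nu\in G$,
and $Y=_GZ$ by IH. Corollary~\ref{cor:inv}(b) and then the IH for $\alpha$
give
\[
 \nu\in I\sem{\sigma\alpha}(Y)\iff\nu\in I\sem{\sigma\alpha}(Z)
 \iff\nu\in J\sem\alpha(Z).
\]

\item \emph{Repetition $\alpha^*$.}
Put $G=G(\alpha)$, $A=I\sem{\sigma\alpha}$, and $B=J\sem\alpha$. By
Corollary~\ref{cor:inv}(b) and the IH,
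\begin{equation}\label{eq:step}
 Y=_GZ\quad\text{implies}\quad A(Y)=_GB(Z).
\end{equation}
Suppose $\nu\notin J\sem{\alpha^*}(X)$, so $X\cup B(Z)\subseteq Z$ for some
$Z$ with $\nu\notin Z$. Let $Y=Z\cup G^\complement$. Then $Y=_GZ$, so
\[
 X\cup A(Y)\ \subseteq\ X\cup B(Z)\cup G^\complement\ \subseteq\ Y .
\]
Since $\nu\notin Y$, this shows $\nu\notin I\sem{(\sigma\alpha)^*}(X)$. The
converse follows in the same way, because \eqref{eq:step} is symmetric in $A$
and $B$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Soundness}

Both soundness theorems come from taking an adjoint for $J$.

\begin{theorem}[Soundness of US {\cite[Thm.\,10]{US}}]\label{thm:us}
If $\phi$ is valid and $\sigma\phi$ is defined, then $\sigma\phi$ is valid.
\end{theorem}
\begin{proof}
Given $I$ and $\omega$, let $J=\sigma^*_\omega I$. Then $\omega\in G(\phi)$,
and $\omega\in J\sem\phi$ by validity. Lemma~\ref{lem:usubst} gives
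$\omega\in I\sem{\sigma\phi}$.
\end{proof}

Call an inference \emph{locally sound} if every interpretation that validates
its premises validates its conclusion. The condition $\FV(\sigma)=\emptyset$
says that no replacement of a function or predicate symbol has a free
variable.

\begin{theorem}[Soundness of US for rules {\cite[Thm.\,11]{US}}]
Let $\FV(\sigma)=\emptyset$. If the inference from $\phi_1,\dots,\phi_n$ to
$\phi_0$ is locally sound and all $\sigma\phi_i$ are defined, then the
inference from $\sigma\phi_1,\dots,\sigma\phi_n$ to $\sigma\phi_0$ is locally
sound.
\end{theorem}
\begin{proof}
Given $I$, fix a state $\omega$ and let $J=\sigma^*_\omega I$. As $R(\phi_i)$
has no free variables, Lemma~\ref{lem:frame} applies to it with any game. Take
a game symbol, interpreted as sending $\emptyset$ to $\emptyset$ and all other
sets to $\St$. The goal $X=\{\mu\}$ then shows $\mu\in[\omega]_{R(\phi_i)}$
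for every state $\mu$. So $G(\phi_i)=\St$ by \eqref{eq:class}, and
Lemma~\ref{lem:usubst} gives $I\sem{\sigma\phi_i}=J\sem{\phi_i}$ for
$0\le i\le n$. Local soundness of the original inference, used at $J$,
finishes the proof.
\end{proof}

Checking admissibility with supersets of $\FV$ and $\BV$, as a prover does,
only makes fewer instances defined. Both theorems cover such checks.

\section{Related Work}

The theorems, the substitution mechanism, and the semantic definitions of free
and bound variables are due to Platzer \cite{US}. So is the method of adjoint
interpretations, including the treatment of argument placeholders in case~2 of
Lemma~\ref{lem:usubst} \cite{dL}. The frame lemma combines the parts of his
coincidence and bound effect lemmas that soundness uses, and its finite case
follows his idea of proceeding one variable at a time. An earlier soundness
argument \cite[Thm.\,4.3]{dGL} concerns a rule that substitutes for predicate
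symbols only. A uniform substitution rule also appears in the recent calculus
for three-player games \cite{Three}.

The closest argument to the present one is the proof for one-pass substitution
\cite{Swoop}, which has been formalized in Isabelle/HOL \cite{AFP} and adapted
to communication \cite{CHP} and refinement \cite{dRL}. The idea of holding the
adjoint fixed while the state varies is taken from there. In \cite{Swoop}, the
state ranges over the variations of an initial state on a set of taboo
variables, which the substitution algorithm passes along. That proof works
with finitely many variables, imports the static lemmas of \cite{US}, and
treats repetition by ordinal induction. Its taboos also exclude some instances
that Theorem~\ref{thm:us} allows, such as $p\mapsto x\ge0$ in
$\langle x:=x\rangle p$. Agreement sets need no bookkeeping of taboos, since
they are read off from the adjoint itself.

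The remaining tools are standard. The value of a game at a state is its
neighborhood system in the sense of game logic \cite{Parikh}. The step from
$Z$ to $Z\cup G^\complement$ is the usual proof of fixpoint fusion
\cite{Fusion}, specialized to the Galois connection between intersection with
$G$ and union with $G^\complement$. Equation~\eqref{eq:swap} is invariance of
the semantics under isomorphism.

\section{Conclusion and Future Work}

Uniform substitution is sound for \dGL{} because admissible binders stay
within the set of states on which replacements keep their meaning. Once that
set is named, the substitution lemma has five short cases, and the closure
ordinals of hybrid games play no part in it. The proof has not been
mechanized. It would be useful to learn how much of the existing formalization
\cite{AFP} it can replace, and whether agreement sets also shorten the proofs
for logics with communication \cite{CHP}.

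\end{document}
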